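\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\qn}{\mathrm{qn}}
\newcommand{\tn}{\mathrm{tn}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Queue layouts of embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
A \emph{$q$-queue layout} of a graph is an order of its vertices, together with a partition of its edges into $q$ sets, none of which contains two nested edges. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood showed in 2020 that graphs of Euler genus $g$ have layouts with $O(g)$ queues, and asked whether $o(g)$ queues suffice. We prove that $O(\sqrt g)$ queues suffice, which is optimal. We also show that deleting $O(g\log g)$ vertices brings the number of queues down to an absolute constant, and that this is optimal too. Finally, we prove that graphs of Euler genus $g$ have track-number and nonrepetitive chromatic number $O(g^{2/3})$. These two bounds are tight up to a factor of order $(\log g)^{1/3}$.
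\end{abstract}

\maketitle

\section{Introduction}

Given a linear order on the vertices of a graph $G$, two edges $xy$ and $x'y'$ are \emph{nested} if $x<x'<y'<y$. A \emph{queue} is a set of edges, no two of which are nested. A \emph{$q$-queue layout} of $G$ consists of an order of $V(G)$ and a partition of $E(G)$ into $q$ queues. The least $q$ for which such a layout exists is the \emph{queue-number} $\qn(G)$. This parameter was introduced in 1992 by Heath, Leighton and Rosenberg~\cite{HLR92,HR92} as a counterpart of the stack-number (or book thickness), in which crossing edges are forbidden instead.

Malitz~\cite{Mal94} proved in 1994 that graphs of genus $g$ have stack-number $O(\sqrt g)$. For queues, even the planar case stayed open until Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} showed that planar graphs have queue-number at most 49 (see~\cite{Pup26} for a recent improvement to 33). For graphs of Euler genus $g$ they obtained the bound $4g+49$, and asked whether the queue-number is in fact $o(g)$. To our knowledge, no sublinear bound has appeared since. The complete graph $K_n$ has queue-number $\lfloor n/2\rfloor$~\cite{HR92} and Euler genus $O(n^2)$, so $\Omega(\sqrt g)$ queues are sometimes needed. Our main result is that $O(\sqrt g)$ queues always suffice (Theorem~\ref{thm:main}). The maximum queue-number of a graph of Euler genus $g$ is thus $\Theta(\sqrt g)$.

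Our starting point is an idea of Esperet~\cite{Esp17}, who proved that deleting $O(g)$ vertices from a graph of Euler genus $g$ leaves a graph of boxicity at most 5. Following Kawarabayashi and Thomassen~\cite{KT12}, he cuts the surface along paths that are locally geodesic and far apart. He then represents the paths and the planar remainder with one coordinate in common, and lets all the paths share the same few dimensions. We cut the surface in a similar way. Our common coordinate is the distance to the branch vertices of the cut, and we let the paths share queues.

This also gives an analogue of Esperet's theorem: deleting $O(g\log g)$ vertices leaves a graph of queue-number at most 265 (Theorem~\ref{thm:del}). In contrast with boxicity, the logarithm cannot be avoided, whatever constant replaces 265 (Theorem~\ref{thm:dellow}).

We then turn to the track-number and the nonrepetitive chromatic number. For both, the best upper bounds we know of are linear in $g$~\cite{DEJWW,DJMMUW,Pup20}; for the latter, star colorings give a lower bound with exponent $3/5$ (see~\cite{Woo21}). We prove that the right exponent is $2/3$ in both cases (Theorems~\ref{thm:23} and~\ref{thm:23low}).

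The earlier work closest to our main theorem is that of Kr\'al', Pek\'arkov\'a and \v{S}torgel~\cite{KPS24}, who proved that graphs of Euler genus $g$ have twin-width $O(\sqrt g)$. They showed that such a graph lies in the strong product of a path and a graph having a tree-decomposition with one bag of size $O(g)$ and all other bags of size at most 8. Theorem~\ref{thm:core} below is a variant of this statement, and its proof splits a disk in the same manner. We give the details because we need to count edges.

\medskip

Section~\ref{sec:pla} contains the planar tools, and our results are proved in Sections~\ref{sec:main}, \ref{sec:ext} and~\ref{sec:track}. The rest of this section gives background on layouts and surfaces, and ends with a short proof of a linear bound.

\subsection*{Queue layouts}

A \emph{rainbow} in a vertex order is a set of pairwise nested edges. An order supports a $q$-queue layout if and only if each of its rainbows has at most $q$ edges~\cite{HR92}. Up to the constant, the next lemma is due to Dujmovi\'c and Wood~\cite{DW04a}.

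\begin{lem}\label{lem:edges}
A graph with $m\ge1$ edges has queue-number less than $2\sqrt m$.
\end{lem}

\begin{proof}
Let $k=\lceil2\sqrt m\rceil$ and order the vertices uniformly at random. The expected number of rainbows with $k$ edges is at most $m^k2^k/(2k)!\le(e^2m/2k^2)^k<1$.
\end{proof}

A \emph{layering} of $G$ is a partition $(L_0,L_1,\ldots)$ of $V(G)$ such that every edge lies within a layer or joins consecutive layers. Given a layering and a graph $H$, an \emph{$H$-partition of width 3} is a partition $(A_u)_{u\in V(H)}$ of $V(G)$, with empty parts allowed, such that
\begin{itemize}
\item each part has at most 3 vertices in each layer, and
\item if an edge of $G$ joins distinct parts $A_u$ and $A_v$, then $uv\in E(H)$.
\end{itemize}
Such a partition exhibits $G$ as a subgraph of the strong product of $H$, a path, and $K_3$.

\begin{thm}[\cite{DJMMUW}]\label{thm:prod}
If $G$ has an $H$-partition of width 3 with respect to some layering, then $G$ has a $(9\,\qn(H)+4)$-queue layout that lists the layers one after the other.
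\end{thm}

We also use the fact that planar graphs of treewidth at most 3 have queue-number at most 5~\cite{ABGKP}.

\subsection*{Graphs on surfaces}

Graphs are finite and simple, surfaces may be orientable or not, and our terminology follows~\cite{MoTh}. A graph of Euler genus at most $g$ is a subgraph of a triangulation of a surface of Euler genus exactly $g$. All our upper bounds pass to subgraphs, so it is enough to prove them for triangulations.

Let $G$ be a triangulation of a surface of Euler genus $g\ge2$. A \emph{cut graph} is a subgraph of $G$ whose complement in the surface is an open disk. One is obtained by deleting from $G$ the edges dual to a spanning tree of the dual graph. Fix a cut graph $\Lambda$ with as few edges as possible. It is connected and has minimum degree at least 2. Its vertices of degree at least 3 are the \emph{branch vertices}. They divide $\Lambda$ into \emph{threads}, which are paths or cycles whose internal vertices have degree 2 in $\Lambda$. Since $|E(\Lambda)|-|V(\Lambda)|=g-1$, there are between 1 and $2g-2$ branch vertices, and at most $3g-3$ threads.

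Erickson and Har-Peled~\cite{EH04} showed that each thread is made of two shortest paths. Their exchange argument also shows that distinct threads are far apart except near their ends, like the paths used in~\cite{Esp17,KT12}.

\begin{lem}\label{lem:cut}
Let $p$ be an internal vertex of a thread $T$, at distance $j$ along $T$ from the nearest end of $T$. Then every vertex of $\Lambda$ that is not internal to $T$ is at distance at least $j$ from $p$ in $G$.
\end{lem}

\begin{proof}
For an internal vertex $x$ of $T$, let $f(x)$ be its distance along $T$ to the nearest end. Set $f(x)=0$ for all other vertices of $\Lambda$. A \emph{chord} is a path of $G$ with two distinct ends in $\Lambda$, and with no other vertex and no edge in $\Lambda$. A path between two vertices of $\Lambda$ is a concatenation of chords and edges of $\Lambda$, and $f$ changes by at most 1 along an edge of $\Lambda$. So it suffices to prove that every chord $Q$, with ends $x$ and $y$, has length at least $|f(x)-f(y)|$.

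The graph $\Lambda\cup Q$ has two faces, one on each side of $Q$, and both are disks. Call a path $S$ of $\Lambda$ \emph{dividing} if its internal vertices have degree 2 in $\Lambda\cup Q$ and it has different faces on its two sides. Deleting the edges and internal vertices of such a path from $\Lambda\cup Q$ gives a cut graph. Hence $Q$ is at least as long as any dividing path.

An end of $Q$ that is internal to $T$ has degree 3 in $\Lambda\cup Q$. Exactly one of the two edges of $T$ at this vertex therefore has different faces on its two sides. If neither $x$ nor $y$ is internal to $T$, there is nothing to prove. If only one is, say $x$, then it splits $T$ into two paths of length at least $f(x)$, and one of them is dividing. If both are, they split $T$ into three paths. Either the middle one is dividing, and it has length at least $|f(x)-f(y)|$, or the other two are both dividing, and one of them has length at least $\max(f(x),f(y))$.
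\end{proof}

Let $L_i$ be the set of vertices of $G$ at distance $i$ from the set of branch vertices. By Lemma~\ref{lem:cut}, the vertex $p$ above lies in $L_j$. In particular, \emph{each thread has at most two internal vertices in each layer}.

Cutting the surface along $\Lambda$ gives a \emph{near-triangulation} $D$, that is, a plane graph bounded by a cycle whose inner faces are triangles. The outer cycle of $D$ consists of two copies of each thread, and the inner vertices of $D$ induce $G-V(\Lambda)$. We put each vertex of $D$ in the layer of the vertex of $G$ it comes from. This layering of $D$ is \emph{grounded}, meaning that each inner vertex has a neighbor in the preceding layer.

\subsection*{A linear bound}

As a warm-up, we show that $\qn(G)\le12g+49$. By Corollary~\ref{cor:ground} below and Theorem~\ref{thm:prod}, the graph $G-V(\Lambda)$ has a 49-queue layout that lists the layers one after the other. Insert each vertex of $\Lambda$ anywhere in its layer, and call the resulting order $\sigma$. All the ends of a rainbow of $\sigma$ lie within two consecutive layers, and they are distinct. This gives the following property.
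\begin{itemize}
\item[$(*)$] If $S\subseteq V(\Lambda)$ has at most $s$ vertices in each layer, then any rainbow of $\sigma$ with no end in $V(\Lambda)\setminus S$ has at most $49+2s$ edges.
\end{itemize}
Taking $S=V(\Lambda)$ and $s=6g$ proves the claim.\hfill$\Box$

\medskip

This argument pays for every thread separately. To do better, we will cut $D$ into $O(g)$ pieces, each with boundedly many neighbors, and order the pieces at random.

\section{Planar graphs}\label{sec:pla}

We rely on the following form of the planar product structure theorem.

\begin{thm}[\cite{DJMMUW}]\label{thm:pla}
Let $G$ be a connected planar graph, layered by the distance to some vertex. Then $G$ has an $H$-partition of width 3 for some planar graph $H$ of treewidth at most 3.
\end{thm}

\begin{cor}\label{cor:ground}
The same conclusion holds for a near-triangulation with a grounded layering $(L_0,L_1,\ldots)$.
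\end{cor}

\begin{proof}
Add a vertex $r$ in the outer face. For each $i$, join $r$ to each outer vertex in $L_i$ by a new path of length $i+1$. The resulting graph is planar. The layering extends to it with $r$ in layer $-1$, and every vertex other than $r$ then has a neighbor in the preceding layer. So this is the layering by distance to $r$. Apply Theorem~\ref{thm:pla} and discard the new vertices.
\end{proof}

Let $K$ be a graph, and let $I$ be an independent set of $K$ such that the neighborhood of each $u\in I$ is a clique on at most 5 vertices. Replace each $u\in I$ by a (possibly empty) planar graph $H_u$ of treewidth at most 3, and join every vertex of $H_u$ to every neighbor of $u$. We call the resulting graph an \emph{expansion} of $K$. The vertices of $K-I$ are its \emph{plain} vertices.

The proof of the next lemma applies Sperner's lemma as in~\cite{PS21,DJMMUW}. As in~\cite{KPS24}, it stops after a number of steps that is linear in the number of boundary paths.

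\begin{lem}\label{lem:split}
Let $D$ be a near-triangulation with a grounded layering. Assume that the vertices of its outer cycle are partitioned into $k$ subpaths, each with at most 3 vertices in each layer. Then $D$ has an $H$-partition of width 3, where $H$ is an expansion of a graph with at most $33k$ edges, and each of the $k$ subpaths is the part of a plain vertex.
\end{lem}

\begin{proof}
For each inner vertex, choose a neighbor in the preceding layer and call it the \emph{parent}. We build a family of disjoint vertex sets, called \emph{strands}, each with at most 3 vertices in each layer. At first the strands are the $k$ given subpaths.

A \emph{region} is a cycle $F$ of $D$ with no vertex of a strand strictly inside it, together with a partition of $V(F)$ into subpaths, called \emph{arcs}, each contained in a strand. We start with the outer cycle as the only region.

As long as some region $F$ has $\ell\ge6$ arcs, we split it as follows. Group its arcs into three consecutive paths $R_1,R_2,R_3$, each containing at least two arcs. From a vertex $v$ on or inside $F$, follow the parents until $F$ is reached, and color $v$ with $i$ if this happens in $R_i$. By Sperner's lemma, some face $v_1v_2v_3$ inside $F$ has $v_i$ colored $i$ for each $i$. We call this face the \emph{triangle} of the split. Let $Q_i$ be the path followed from $v_i$, and let $u_i\in R_i$ be its last vertex. The three paths are disjoint, and each meets every layer at most once. Let $Y$ be the set of their vertices not on $F$. If $Y$ is nonempty, it becomes a new strand.

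Take indices modulo 3. Let $F_i$ be the union of $Q_i$, the edge $v_iv_{i+1}$, $Q_{i+1}$, and the path of $F$ from $u_i$ to $u_{i+1}$ that avoids $R_{i+2}$. Either $F_i$ is a single edge, and we discard it, or it is a cycle. These cycles and the triangle subdivide the disk bounded by $F$, and we replace the region $F$ by the cycles $F_i$. The arcs of $F_i$ are its nonempty intersections with the arcs of $F$ and with $Y$. If $F_i$ meets $a_i$ arcs of $F$, then it has at most $a_i+1$ arcs, and
\[
2\le a_i\le\ell-2,\qquad a_1+a_2+a_3=\ell+3.
\]

We claim that a region with $\ell$ arcs causes at most $\max(\ell-5,0)$ splits in total. By induction on $\ell$, it suffices to check that $1+\sum_i\max(a_i-4,0)\le\ell-5$ when $\ell\ge6$. If zero, one, two or three of the $a_i$ exceed 4, the left side is at most $1$, $\ell-5$, $\ell-6$ or $\ell-8$, respectively. This proves the claim. The process thus stops after $s\le\max(k-5,0)$ splits, with at most $2s+1$ final regions, each having at most 5 arcs.

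Let $K$ be the following graph, whose vertices are the strands and the final regions. For each final region, put a clique on this region and the at most 5 strands containing its arcs. For each split, put a clique on the at most 3 strands containing the vertices of its triangle. Then $K$ has at most $15(2s+1)+3s\le33k$ edges. Let $I$ be the set of final regions.

Take the partition of $D$ given by Corollary~\ref{cor:ground}. For each final region $F$, restrict it to the vertices strictly inside $F$. This gives an $H_F$-partition of width 3 of the subgraph they induce, with $H_F$ planar of treewidth at most 3. Let $H$ be the corresponding expansion of $K$. Every vertex of $D$ either lies in a unique strand or lies strictly inside a unique final region. Every edge of $D$ lies on the triangle of a split or in the closed disk bounded by a final region. Hence the strands and the restricted parts form the required $H$-partition.
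\end{proof}

\section{Graphs of given genus}\label{sec:main}

We first glue the disk back together.

\begin{thm}\label{thm:core}
Every graph of Euler genus at most $g$, with $g\ge2$, has a layering and an $H$-partition of width 3, where $H$ is an expansion of a graph with at most $400g$ edges.
\end{thm}

\begin{proof}
We may assume that the graph is a triangulation $G$, with $\Lambda$, $D$ and the layering as in the introduction. Partition the outer cycle of $D$ into the copies of branch vertices and the copies of the nonempty interiors of threads. There are at most $4(3g-3)$ such paths, each with at most 2 vertices in each layer. Lemma~\ref{lem:split} gives a partition of $D$ indexed by an expansion of a graph $K$ with at most $396g$ edges.

Now identify the plain vertices of $K$ whose parts are copies of the same branch vertex, or of the interior of the same thread, and delete loops and parallel edges. The number of edges does not increase. The set $I$ is still independent, and the neighborhoods of its vertices are still cliques on at most 5 vertices. Each merged part is a branch vertex or the interior of a thread, so it has at most 2 vertices in each layer. Since every edge of $G$ has a copy in $D$, we obtain the required partition of $G$.
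\end{proof}

We can now answer the question from~\cite{DJMMUW}. The constant has not been optimized.

\begin{thm}\label{thm:main}
Every graph of Euler genus at most $g$, with $g\ge2$, has queue-number at most $1800\sqrt g+49$.
\end{thm}

\begin{proof}
Let $G$ be such a graph, and let $H$ be given by Theorem~\ref{thm:core}, with $K$, $I$ and $H_u$ as in the definition of an expansion. By Lemma~\ref{lem:edges}, $K$ has a $q$-queue layout with $q\le40\sqrt g$. In this order, replace each $u\in I$ by a block consisting of the vertices of $H_u$, ordered as in a 5-queue layout of $H_u$. The blocks are disjoint intervals, so five queues hold the edges of all the graphs $H_u$.

Every other edge of $H$ comes from an edge $uv$ of $K$, and we give it a label $(j,i)$, where $j$ is the queue of $uv$. If $u$ and $v$ are plain, we set $i=1$. If $u\in I$, we choose $i\le5$ so that $v$ is the $i$-th neighbor of $u$.

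Suppose that two edges with the same label are nested. The corresponding edges of $K$ are in the same queue, so they share an end $u$. Nested edges have four distinct ends, so $u\in I$. But then both edges are incident to the $i$-th neighbor of $u$, which is a plain vertex. This is a contradiction.

Hence $\qn(H)\le5q+5$, and Theorem~\ref{thm:prod} gives $\qn(G)\le45q+49\le1800\sqrt g+49$.
\end{proof}

\section{Extendability}\label{sec:ext}

We now determine how many vertices must be deleted to make the queue-number independent of $g$. As in~\cite{Esp17}, we delete the vertices of the cut that are close to a branch vertex, so that the remaining paths are far apart. We then use the room around these paths to sort them along a tree. Dujmovi\'c and Wood~\cite{DW05} route edges through trees in a related way to lay out subdivisions.

\begin{thm}\label{thm:del}
Let $g,a\ge2$ be integers and let $h=\lceil\log_a(3g)\rceil$. Every graph $G$ of Euler genus at most $g$ has a set $X$ of at most $14gh$ vertices such that $\qn(G-X)\le106a+53$.
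\end{thm}

\begin{proof}
We may assume that $G$ is a triangulation, with $\Lambda$, the layering and $\sigma$ as in the introduction. Let $X$ be the set of vertices of $\Lambda$ in $L_0\cup\cdots\cup L_{2h}$. Then $|X|\le2g+3g\cdot4h\le14gh$. For each thread $T$, let $S_T=V(T)\setminus X$. By Lemma~\ref{lem:cut}, these sets are pairwise at distance more than $2h$ in $G$.

Let $B$ be the complete $a$-ary tree of height $h$, and assign distinct leaves of $B$ to the threads. We map each vertex $x$ of $G-X$ to a node $\phi(x)$ of $B$. If $x$ is at distance $j<h$ in $G$ from some set $S_T$, then $T$ is unique, and $\phi(x)$ is the ancestor of the leaf of $T$ at distance $j$ from this leaf. Otherwise $\phi(x)$ is the root. Adjacent vertices are mapped to equal or adjacent nodes.

The set $S_T$ is mapped to the leaf of $T$. So among the vertices mapped to one node, or to two adjacent nodes, those of $\Lambda$ belong to a single set $S_T$. By $(*)$, a rainbow of $\sigma$ on these vertices has at most 53 edges.

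Order the nodes of $B$ breadth-first, from left to right. Order the vertices of $G-X$ first by $\phi$ and then by $\sigma$, and consider a rainbow in this new order. Those of its edges that have both ends mapped to the same node all use the same node, since they are nested. So there are at most 53 of them.

Let $x_1y_1,\ldots,x_ry_r$ be the other edges, with $x_1<\cdots<x_r<y_r<\cdots<y_1$. Then $\phi(x_i)$ is the parent of $\phi(y_i)$. The sequence $\phi(y_i)$ is nonincreasing, hence so is the sequence of parents $\phi(x_i)$. The latter is also nondecreasing, so it is constant. Thus $\phi(y_i)$ takes at most $a$ values.

Among the indices with a given value of $\phi(y_i)$, the $x_i$ increase and the $y_i$ decrease in $\sigma$. The edges with $x_i$ before $y_i$ in $\sigma$ then form a rainbow of $\sigma$, and so do the edges with $y_i$ before $x_i$. It follows that $r\le2\cdot53a$, and the whole rainbow has at most $106a+53$ edges.
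\end{proof}

For $a=2$, we delete $O(g\log g)$ vertices and use at most 265 queues. More generally, for $265\le q\le g$, deleting $O(g\log g/\log q)$ vertices leaves a graph of queue-number at most $q$. The next result gives a matching lower bound. It combines a classification of walks, as in~\cite{DW05}, with counting, as in~\cite{Woo08}. A \emph{lazy walk} is a sequence of vertices in which consecutive terms are equal or adjacent.

\begin{thm}\label{thm:dellow}
There is a constant $c>0$ such that for all integers $q,g$ with $2\le q\le g^{1/600}$, some graph $G$ of Euler genus at most $g$ satisfies $\qn(G-X)>q$ for every set $X$ of at most $c\,g\log g/\log q$ vertices.
\end{thm}

\begin{proof}
Let $N=\lfloor g/2\rfloor$ and $w=\lfloor\log g/(200\log q)\rfloor\ge3$. For two permutations $\alpha,\beta$ of $[N]=\{1,\ldots,N\}$, define a graph $G_{\alpha,\beta}$ as follows. Take a $w\times w$ grid for each $v\in[N]$. For each $i$, join the last vertex of row $i$ of grid $v$ to the first vertex of row $i$ of grid $\alpha(v)$. Do the same for columns, with $\beta$.

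This graph embeds in the disjoint union of surfaces obtained by gluing $N$ squares according to $\alpha$ and $\beta$. By Euler's formula, a component made of $N'$ squares has Euler genus at most $N'+1$. So $G_{\alpha,\beta}$ has Euler genus at most $2N\le g$.

Call $(\alpha,\beta)$ \emph{good} if $G_{\alpha,\beta}-X$ has a $q$-queue layout for some $X$ with $|X|\le Nw/16$. It suffices to show that some pair is not good.

Consider a good pair, with its set $X$ and its layout. A row or column of a grid is \emph{free} if it avoids $X$. An element $v\in[N]$ is \emph{intact} if its grid contains fewer than $w/2$ vertices of $X$, in which case more than half of its rows and more than half of its columns are free. At most $N/8$ elements are not intact. For each intact $v$, choose a vertex $z_v$ of its grid lying on a free row and a free column. Order $[N]$ so that the intact elements $v$ appear in the same order as the vertices $z_v$ in the layout.

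For all but at most $N/4$ elements $v$, both $v$ and $\alpha(v)$ are intact, and then some row index is free in both grids. Using this row and the columns of $z_v$ and $z_{\alpha(v)}$, we get a lazy walk $W_v$ from $z_v$ to $z_{\alpha(v)}$ with exactly $4w$ steps. It avoids $X$ and stays in the grids $v$ and $\alpha(v)$.

Color $[N]$ with three colors so that $v$ and $\alpha(v)$ get different colors whenever they are distinct. The \emph{type} of an element $v$ as above records its color and, for each step of $W_v$, either that the step is stationary, or the queue of its edge and its direction in the layout. There are at most $k=3(2q+1)^{4w}$ types.

If $v\ne v'$ have the same type, then $W_v$ and $W_{v'}$ lie in disjoint sets of grids. Two disjoint edges of one queue, traversed in the same direction, have their terminal vertices in the same order as their initial vertices. So the two walks keep their relative order at each step. This means that $\alpha$ is increasing on each type.

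Given the order on $[N]$, the permutation $\alpha$ is therefore determined by the type (if any) of each element, the type (if any) of its preimage, and a bijection between two sets of at most $N/4$ elements. This leaves at most $(k+1)^{2N}(N!)^{1/4}$ possibilities. The same holds for $\beta$, with the same order. Hence there are at most $(k+1)^{4N}(N!)^{3/2}$ good pairs. Finally,
\[
(k+1)^8\le q^{104w}\le g^{0.52}<N/e\le(N!)^{1/N},
\]
since $g\ge2^{600}$. So fewer than $(N!)^2$ pairs are good.
\end{proof}

\section{Track layouts and nonrepetitive colorings}\label{sec:track}

A \emph{$t$-track layout} of $G$ is a partition of $V(G)$ into $t$ linearly ordered independent sets, called \emph{tracks}, in which no two edges cross. Here $xy$ and $x'y'$ \emph{cross} if $x<x'$ in one track and $y'<y$ in another. The least such $t$ is the \emph{track-number} $\tn(G)$.

Given a vertex coloring, a sequence $v_1,\ldots,v_{2t}$ with $t\ge1$ is \emph{repetitive} if $v_i$ and $v_{i+t}$ have the same color for all $i\le t$. The \emph{nonrepetitive chromatic number} $\pi(G)$ is the least number of colors in a coloring with no repetitive path~\cite{AGHR}. A repetitive lazy walk is \emph{bad} if $v_i\ne v_{i+t}$ for all $i\le t$. Following~\cite{DEJWW}, let $\pi^*(G)$ be the least number of colors in a coloring with no bad lazy walk.

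\begin{thm}[\cite{Pup20,DEJWW}]\label{thm:known}
If $G$ has an $H$-partition of width 3, then $\tn(G)\le9\,\tn(H)$ and $\pi(G)\le12\,\pi^*(H)$. If $H$ is planar and has treewidth at most 3, then $\tn(H)\le25$ and $\pi^*(H)\le64$.
\end{thm}

We need an analogue of Lemma~\ref{lem:edges}. Its first half is due to Dujmovi\'c and Wood~\cite{DW04b}.

\begin{lem}\label{lem:23}
If $K$ has $m\ge1$ edges, then $\tn(K)=O(m^{2/3})$ and $\pi^*(K)=O(m^{2/3})$.
\end{lem}

\begin{proof}
Let $d=\lceil m^{1/3}\rceil$. Assign the vertices to $d^2$ tracks independently and uniformly at random. In expectation, at most $d$ edges lie within a track, and at most $m^2/d^4\le d^2$ pairs of disjoint edges join the same two tracks. For each such edge or pair, move one of its vertices to a new track of its own. Any ordering of the tracks then gives a track layout, so $\tn(K)\le3d^2$.

For the second bound, ignore the isolated vertices. Give a private color to each of the at most $2d^2$ vertices of degree more than $d$. A bad lazy walk cannot contain a vertex with a private color. The remaining vertices induce a graph $K'$ with $n\le2d^3$ vertices and maximum degree at most $d$. Color them independently and uniformly at random with $2d^2$ further colors.

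Consider a sequence of $r$ distinct pairs $(x_1,y_1),\ldots,(x_r,y_r)$ such that $x_1,\ldots,x_r$ and $y_1,\ldots,y_r$ are lazy walks in $K'$, with vertex sets $X$ and $Y$. Its \emph{defect} is $2r-|X|-|Y|$. We call the sequence a \emph{ladder} if
\begin{itemize}
\item $X$ and $Y$ are disjoint and the defect is at most 3, and
\item the defect is at least 2, or some edge joins $X$ and $Y$.
\end{itemize}
A ladder is \emph{matched} if $x_i$ and $y_i$ have the same color for every $i$.

We claim that every bad lazy walk $v_1,\ldots,v_{2t}$ in $K'$ contains the vertices of a matched ladder. Start from the pairs $(v_i,v_{i+t})$. As long as some pair occurs twice, delete the terms after its first occurrence, up to and including the second. This preserves the first and last pairs. Since $v_t$ and $v_{t+1}$ are equal or adjacent, the sets $X$ and $Y$ of the resulting sequence are at distance at most 1. Take the shortest prefix whose two sets are at distance at most 1 or whose defect is at least 2. Before its last pair was added, the defect was at most 1, and the two sets were empty or at distance at least 2. The last pair consists of two distinct vertices. So this prefix has disjoint sets and defect at most 3, which proves the claim.

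The pairs of a ladder are the edges of a simple bipartite graph on $X\cup Y$, and the defect is the sum of $\deg(v)-1$ over the vertices of this graph. A cycle would contribute at least 4, so the graph is a forest. Hence a ladder with $r$ pairs is matched with probability $(2d^2)^{-r}$.

We now count the ladders with $r$ pairs. There are at most $(2r)^6$ possible patterns of equalities among the $2r$ entries. Fix one. If its defect is at least 2, it is realized at most $n^2d^{2r-4}\le4d^{2r+2}$ times: choose $x_1$ and $y_1$, and then each new vertex among the neighbors of the previous one. Otherwise, choose in at most $r^2$ ways the positions of an edge between $X$ and $Y$. With this edge the two walks form a connected graph on at most $2r$ vertices, which is realized at most $nd^{2r-1}\le2d^{2r+2}$ times. The expected number of matched ladders is thus at most
\[
d^2\sum_{r\ge1}(2r)^6(4+2r^2)\,2^{-r}=O(d^2).
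\]
Fix a coloring with $O(d^2)$ matched ladders, and give a new private color to one vertex of each. By the claim, no bad lazy walk remains.
\end{proof}

\begin{thm}\label{thm:23}
Every graph $G$ of Euler genus at most $g$, with $g\ge2$, satisfies $\tn(G)=O(g^{2/3})$ and $\pi(G)=O(g^{2/3})$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:core} and~\ref{thm:known} and Lemma~\ref{lem:23}, it suffices to prove that every expansion $H$ of a graph $K$ satisfies $\tn(H)\le25\,\tn(K)$ and $\pi^*(H)\le\pi^*(K)+64$.

Take an optimal track layout of $K$ and a 25-track layout of each $H_u$. Put a plain vertex from track $i$ in track $(i,1)$. If $u\in I$ is in track $i$, put the vertices from track $j$ of $H_u$ in track $(i,j)$. Order each new track first according to $K$, and then according to the graphs $H_u$. The new tracks are independent sets.

Suppose that two edges cross between tracks $(i,j)$ and $(i',j')$. If $i=i'$, then each of them lies within some $H_u$. As they cross, they lie in the same $H_u$ and cross there, which is impossible. If $i\ne i'$, they come from edges of $K$. These do not cross, so they share an end $u$, which must belong to $I$. The other two ends are then distinct neighbors of $u$ in the same track of $K$. This is impossible, since the neighborhood of $u$ is a clique.

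For the second inequality, color the plain vertices as in an optimal coloring of $K$ with no bad lazy walk. Color each $H_u$ with no bad lazy walk, using a common set of 64 new colors. A bad lazy walk $v_1,\ldots,v_{2t}$ in $H$ must then contain a plain vertex. Delete all its terms that are not plain. The terms $v_i$ and $v_{i+t}$ are kept or deleted together. Since the neighborhood of each $u\in I$ is a clique, what remains is a bad lazy walk in $K$, a contradiction.
\end{proof}

For the lower bound we use the random graphs with which Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR} bounded $\pi$ from below in terms of the maximum degree. The argument for $\pi$ is theirs.

\begin{thm}\label{thm:23low}
For every $g\ge2$, there is a graph $G$ of Euler genus at most $g$ for which both $\tn(G)$ and $\pi(G)$ are $\Omega(g^{2/3}/(\log g)^{1/3})$.
\end{thm}

\begin{proof}
Let $n$ be a large multiple of 16 and let $p=10\sqrt{(\ln n)/n}$. Consider the following property of an $n$-vertex graph. Whenever $n/4$ distinct vertices are arranged into two families of $n/16$ ordered pairs, there are a pair $(x,y)$ in the first family and a pair $(x',y')$ in the second such that $xx'$ and $yy'$ are edges. In the random graph $G(n,p)$, this fails with probability at most $n^{n/4}(1-p^2)^{n^2/256}=o(1)$. So some graph $G$ with at most $pn^2$ edges has the property. Its Euler genus is $O(n^{3/2}\sqrt{\log n})$, and it remains to show that $\tn(G)$ and $\pi(G)$ exceed $n/2$.

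Any coloring of $G$ with at most $n/2$ colors has $n/4$ disjoint monochromatic pairs $(x_i,y_i)$. If the color classes are tracks, we may assume that $x_i<y_i$ for each $i$. Reversing the pairs of the second family, we find $i\ne j$ such that $x_iy_j$ and $y_ix_j$ are edges. These two edges cross.

Now take any coloring with at most $n/2$ colors. Define a graph $A$ on the indices of the pairs, joining $i$ and $j$ if $x_ix_j$ and $y_iy_j$ are both edges of $G$. Any two disjoint sets of $n/16$ indices are joined by an edge of $A$, so $A$ has a component with at least $n/8$ vertices. Applying the property inside this component, again with the second family reversed, we find an edge $x_iy_j$ with $i\ne j$. A path from $j$ to $i$ in $A$ then gives a repetitive path $x_j,\ldots,x_i,y_j,\ldots,y_i$ in $G$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} gives the order of magnitude of the maximum queue-number on a surface, but its constant is far from the one given by complete graphs. We do not know whether complete graphs are asymptotically extremal.

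A factor of $(\log g)^{1/3}$ remains between Theorems~\ref{thm:23} and~\ref{thm:23low}. For the track-number, this gap does not involve the surface. Indeed, the proof of Theorem~\ref{thm:23} shows that the maximum over graphs of Euler genus $g$ is at most a constant times the maximum over graphs with $400g$ edges, and the latter graphs have Euler genus $O(g)$.

Esperet~\cite{Esp17} also proved that graphs embedded in a fixed orientable surface have boxicity at most 5 when all their non-contractible cycles are long enough. The vertices deleted in Theorem~\ref{thm:del} lie in a few small balls, and these balls are planar under such an assumption. This suggests that the deletion can then be avoided.

\begin{conj}
There are a constant $q$ and a function $f$ such that every graph embedded in a surface of Euler genus $g$, whose non-contractible cycles all have length at least $f(g)$, has queue-number at most $q$.
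\end{conj}

\begin{thebibliography}{99}

\bibitem{ABGKP} J.M. Alam, M.A. Bekos, M. Gronemann, M. Kaufmann, and S. Pupyrev, \emph{Queue layouts of planar 3-trees}, Algorithmica {\bf 82} (2020), 2564--2585.

\bibitem{AGHR} N. Alon, J. Grytczuk, M. Ha{\l}uszczak, and O. Riordan, \emph{Nonrepetitive colorings of graphs}, Random Structures Algorithms {\bf 21} (2002), 336--346.

\bibitem{DEJWW} V. Dujmovi\'c, L. Esperet, G. Joret, B. Walczak, and D.R. Wood, \emph{Planar graphs have bounded nonrepetitive chromatic number}, Adv. Comb. (2020), Paper 5.

\bibitem{DJMMUW} V. Dujmovi\'c, G. Joret, P. Micek, P. Morin, T. Ueckerdt, and D.R. Wood, \emph{Planar graphs have bounded queue-number}, J. ACM {\bf 67(4)} (2020), Article 22.

\bibitem{DW04a} V. Dujmovi\'c and D.R. Wood, \emph{On linear layouts of graphs}, Discrete Math. Theor. Comput. Sci. {\bf 6} (2004), 339--358.

\bibitem{DW04b} V. Dujmovi\'c and D.R. Wood, \emph{Three-dimensional grid drawings with sub-quadratic volume}, In: Towards a Theory of Geometric Graphs, Contemp. Math. {\bf 342} (2004), 55--66.

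\bibitem{DW05} V. Dujmovi\'c and D.R. Wood, \emph{Stacks, queues and tracks: layouts of graph subdivisions}, Discrete Math. Theor. Comput. Sci. {\bf 7} (2005), 155--202.

\bibitem{EH04} J. Erickson and S. Har-Peled, \emph{Optimally cutting a surface into a disk}, Discrete Comput. Geom. {\bf 31} (2004), 37--59.

\bibitem{Esp17} L. Esperet, \emph{Box representations of embedded graphs}, Discrete Comput. Geom. {\bf 57} (2017), 590--606.

\bibitem{HLR92} L.S. Heath, F.T. Leighton, and A.L. Rosenberg, \emph{Comparing queues and stacks as mechanisms for laying out graphs}, SIAM J. Discrete Math. {\bf 5} (1992), 398--412.

\bibitem{HR92} L.S. Heath and A.L. Rosenberg, \emph{Laying out graphs using queues}, SIAM J. Comput. {\bf 21} (1992), 927--958.

\bibitem{KT12} K. Kawarabayashi and C. Thomassen, \emph{From the plane to higher surfaces}, J. Combin. Theory Ser. B {\bf 102} (2012), 852--868.

\bibitem{KPS24} D. Kr\'al', K. Pek\'arkov\'a, and K. \v{S}torgel, \emph{Twin-width of graphs on surfaces}, In: Proc. MFCS 2024, arXiv:2307.05811.

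\bibitem{Mal94} S.M. Malitz, \emph{Genus $g$ graphs have pagenumber $O(\sqrt g)$}, J. Algorithms {\bf 17} (1994), 85--109.

\bibitem{MoTh} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{PS21} M. Pilipczuk and S. Siebertz, \emph{Polynomial bounds for centered colorings on proper minor-closed graph classes}, J. Combin. Theory Ser. B {\bf 151} (2021), 111--147.

\bibitem{Pup20} S. Pupyrev, \emph{Improved bounds for track numbers of planar graphs}, J. Graph Algorithms Appl. {\bf 24} (2020), 323--341.

\bibitem{Pup26} S. Pupyrev, \emph{Tripod reordering: a 33-queue layout of planar graphs}, Manuscript, arXiv:2611.14817, 2026.

\bibitem{Woo08} D.R. Wood, \emph{Bounded-degree graphs have arbitrarily large queue-number}, Discrete Math. Theor. Comput. Sci. {\bf 10} (2008), 27--34.

\bibitem{Woo21} D.R. Wood, \emph{Nonrepetitive graph colouring}, Electron. J. Combin. (2021), Dynamic Survey DS24.

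\end{thebibliography}
\end{document}
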